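\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[square,sort]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\mathrm{MMS}}

\title{Optimal Maximin Fairness with Non-Linear Valuations\\ over Divisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents who share $m$ divisible goods.
An agent's value for a good is an arbitrary non-decreasing function of the amount she receives, and values add up across goods.
Aziz, He, Lu and Zhou showed that in this model a $\frac{1}{2n-1}$ fraction of the maximin share (MMS) can always be guaranteed, and that no fraction above $\frac1n$ can.
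We close this gap: a $\frac1n$-MMS allocation always exists, and it can be computed in polynomial time from $nm$ value queries.
We further show that the loss depends on how finely an agent cuts the goods, rather than on the number of agents.
If her maximin partition cuts each good into at most $k\ge 3$ pieces, then she can be given $\frac1k$ of her share, whatever the other agents' valuations are.
This ratio is optimal for all $3\le k\le n$.
Both guarantees extend to heterogeneous cakes.
\end{abstract}

\section{Introduction}

Most of the theory of fair division treats a good in one of two ways.
Either the good is \emph{divisible}, and half of it is worth half as much, or it is \emph{indivisible}, and a proper part of it is worth nothing.
Many resources fit neither description.
A job may need a minimum amount of memory before it can run, and a group may be able to hold its event in half of a hall but not in a quarter.
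The value of such a resource is a \emph{non-linear} function of the amount received, and the function differs between agents.

A fairness benchmark that remains meaningful here is the \emph{maximin share (MMS)} of \citet{Budish11}.
Each of the $n$ agents imagines dividing the goods into $n$ bundles and keeping the worst one, and her share is the most she can secure in this way.
For indivisible goods with additive valuations, the full share cannot always be delivered, but a constant fraction of it can~\citep{KurokawaPrWa18}.
\citet{BeiLiLuWa21} showed that the worst-case fraction does not change when ordinary divisible goods are added.
Their proof \emph{freezes} the divisible goods into finitely many pieces read off from the agents' maximin partitions.

Non-linear valuations behave very differently.
\citet{AzizHeLuZh26} showed that no fraction above $\frac1n$ can be guaranteed, even when each good gives an agent a fixed value above some threshold amount and nothing below it.
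For arbitrary non-decreasing valuations they proved that a $\frac{1}{2n-1}$-MMS allocation exists.
They reached $\frac1n$ only for at most three agents with threshold valuations, and their general algorithm needs the maximin shares themselves, which are NP-hard to compute.
This leaves three questions.
\begin{enumerate}
\item What is the best MMS guarantee for $n$ agents with non-linear valuations?
\item Must the guarantee deteriorate with $n$ if the goods are useful only in fairly large portions?
\item Can the best guarantee be achieved efficiently?
\end{enumerate}

\subsection{Our Results}

Section~\ref{sec:guarantee} prepares the answers.
We first extend the example of \citet{AzizHeLuZh26} to show that no fraction above $\frac1k$ can be guaranteed when goods are useful in portions of size $\frac1k$.
We then adapt the freezing idea of \citet{BeiLiLuWa21} to replace each valuation by a step function.
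For step functions we define \emph{safe targets}.
These are values that are easy to compute and, as we show, are at least the desired fractions of the maximin share.

Section~\ref{sec:algorithm} gives an algorithm that meets any safe targets simultaneously.
It follows that a $\frac1n$-MMS allocation exists for every $n$ and all non-decreasing valuations, which settles the first question.
For the second question, we guarantee $\frac1k$ of her share to each agent whose maximin partition cuts every good into at most $k\ge3$ pieces.
The number $k$ may differ between agents, and the ratio is optimal for all $3\le k\le n$.
For the third question, the $\frac1n$ guarantee is obtained exactly, in polynomial time, by asking only for the values of $1,\frac12,\dots,\frac1n$ of each good.

The algorithm follows the two-phase plan of \citet{BeiLiLuWa21}: large goods are handled first, and small goods are then packed into bags.
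The factor of two in the earlier bound arises because a bag that satisfies one agent may be worth almost twice as much as needed to the others.
Our main new ingredient avoids this loss by examining two bags at once.
We show that one or two agents can always be served from them at an acceptable cost to everyone else.
In the hardest case, two agents each take a set of whole goods and top it up with half of a common set.

\subsection{Further Related Work}

For indivisible goods, the $2/3$ guarantee of \citet{KurokawaPrWa18} was raised to $3/4$ by \citet{GhodsiHaSe21} and, after further improvements, to $7/9$ by \citet{HuangZh25}.
Bag filling is a standard tool in this literature~\citep{GhodsiHaSe21}.
Our safe targets resemble the truncated proportional share of \citet{BabaioffEzFe22}, in that they limit how much a large good may contribute to an average.

\citet{BeiLiLu25} introduced \emph{subjective divisibility}, the special case in which each agent regards each good as either linear or indivisible.
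They proved that the best guarantee there lies between $1/2$ and $2/3$.
The lower bound was improved to $5/9$ by \citet{BeiDiLiWa26} and to $3/5$ by \citet{Feige26}.
Our first phase uses the rule by which \citet{BeiLiLu25} allocate high-valued goods, with an analysis suited to arbitrary valuations.

Non-linear valuations were studied for a single good by \citet{FeigeTe14}, and for several goods by \citet{CaragiannisGkPs22}.
Both papers concern randomized allocations.
\citet{LiuLuSuWa24} survey the models that combine divisible and indivisible resources.

\section{Preliminaries}\label{sec:prelim}

We use the model of \citet{AzizHeLuZh26}.
There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $M$ of $m$ homogeneous divisible goods, with one unit of each.
For each good $g$, agent $i$ has a non-decreasing function $v_i(g,\cdot)\colon[0,1]\to\mathbb{R}_{\ge0}$ with $v_i(g,0)=0$.
A \emph{bundle} is a vector $x\in[0,1]^M$, and its value is $v_i(x)=\sum_{g\in M}v_i(g,x_g)$.

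A \emph{partition} is a tuple $(P_1,\dots,P_n)$ of bundles with $\sum_b P_{b,g}\le1$ for every good $g$.
We call $P_{b,g}$ a \emph{piece} of $g$.
An \emph{allocation} is a partition $(A_1,\dots,A_n)$ in which $A_i$ goes to agent $i$.
Permitting leftovers is only a convenience, since handing them out harms nobody.
A partition is \emph{$k$-way} if every good has at most $k$ non-zero pieces.

\begin{definition}[$\alpha$-MMS]
Let $\MMS_i^k$ be the supremum of $\min_b v_i(P_b)$ over all $k$-way partitions.
The \emph{maximin share} of agent $i$ is $\MMS_i=\MMS_i^n$.
An allocation is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\cdot\MMS_i$ for all $i\in N$.
\end{definition}

If the functions $v_i(g,\cdot)$ are right-continuous, then they are upper semicontinuous, and these suprema are attained by compactness.
If $v_i(g,\frac1{k+1})=0$ for all $g$, then $\MMS_i^k=\MMS_i$, because at most $k$ pieces of a good exceed $\frac1{k+1}$ and the other pieces can be discarded.

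A valuation is a \emph{step valuation} if each $v_i(g,\cdot)$ is right-continuous and takes finitely many values.
\emph{Threshold valuations} are the step valuations with at most one jump per good.

\paragraph{Input Representation}
A general valuation is accessed by \emph{value queries}, which return $v_i(g,x)$ for a given $g$ and $x$.
An \emph{explicit} step valuation is given by the list of its jump points and values.
In statements about running time, all these numbers are rational and count towards the input length.

\section{MMS Approximation Guarantee}\label{sec:guarantee}

This section shows how much we can hope to guarantee, and then expresses that amount in a form suitable for an algorithm.

\subsection{Worst-Case Upper Bound}

The case $k=n$ of the next theorem is due to \citet{AzizHeLuZh26}, and the proof is a direct extension of theirs.

\begin{theorem}\label{thm:upper}
For all $2\le k\le n$, there is an instance with threshold valuations, all thresholds being at least $\frac1k$, that has no $\alpha$-MMS allocation for any $\alpha>\frac1k$.
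\end{theorem}
\begin{proof}
Take $n$ goods.
Agent~1 obtains value $\frac1k$ from a good if she receives at least $\frac1k$ of it.
Every other agent obtains value $1$ from a good if she receives all of it.
Smaller amounts are worthless.
Agents $2,\dots,n$ have share $1$.
Agent~1 has share at least $1$, since she can split good $g$ equally among the bundles $g,g+1,\dots,g+k-1$ (modulo $n$).
If agents $2,\dots,n$ all obtain positive value, then they take at least $n-1$ whole goods, and agent~1 obtains at most $\frac1k$.
\end{proof}

\subsection{Freezing and Safe Targets}\label{ssec:safe}

\citet{BeiLiLuWa21} freeze a cake by superimposing the cuts of all agents.
That does not work here, because the value of a piece is no longer the sum of the values of its parts.
Instead, we let each agent freeze the \emph{sizes} that she is willing to consider.
We fix one agent and omit her index.

Given a finite set $X_g\subseteq[0,1]$ containing $0$ for each good $g$, the \emph{frozen valuation} is
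\[
\hat v(g,x)=v\bigl(g,\max\{z\in X_g : z\le x\}\bigr).
\]
It is a step valuation, it never exceeds $v$, and it agrees with $v$ on $X_g$.
We write $\bar v$ for the frozen valuation obtained from $X_g=\{0,1,\frac12,\dots,\frac1n\}$.

For a valuation $v$, an integer $p\ge1$ and an amount $y\in[0,1]$, put
\[
\phi^p(g,y)=\frac{v(g,y)+(p-1)\,v(g,y/2)}{p}.
\]
We will use two simple facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:mono} The quantity $\phi^p(g,y)$ is non-decreasing in $y$, non-increasing in $p$, and at most $v(g,y)$.
\item\label{f:pieces} If at most $p$ pieces of $g$ have total size at most $y$, then their values sum to at most $p\,\phi^p(g,y)$.
This holds because at most one of them is larger than $y/2$.
\end{enumerate}

Now let $v$ be a step valuation and let $t>0$ be a \emph{target}.
Let $\theta_g>0$ be the least amount of $g$ that is worth at least $t$, with $\theta_g=\infty$ if $v(g,1)<t$.
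For $y\in[0,1]$, let
\[
\kappa_g(y)=\lfloor y/\theta_g\rfloor
\qquad\text{and}\qquad
\rho_g(y)=y-\kappa_g(y)\,\theta_g,
\]
where $\kappa_g(y)=0$ and $\rho_g(y)=y$ if $\theta_g=\infty$.
Thus an amount $y$ contains $\kappa_g(y)$ portions that each meet the target, and a remainder $\rho_g(y)$ that is worth less than $t$.

\begin{definition}[Safe target]\label{def:safe}
Let $K=\sum_g\kappa_g(1)$.
The target $t>0$ is \emph{safe} for $v$ if either $K\ge n$, or $K<n$ and
\begin{equation}\label{eq:safe}
\sum_{g\in M}\phi^p\bigl(g,\rho_g(1)\bigr)\ \ge\ (n-K)\,t,
\qquad\text{where } p=\min\{3,n-K\}.
\end{equation}
The target $0$ is always safe.
\end{definition}

\begin{lemma}\label{lem:largest}
Every step valuation has a largest safe target.
For an explicit step valuation, it can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $0=c_0<c_1<\dots<c_L$ be the values taken by the functions $v(g,\cdot)$, and let $c_{L+1}=\infty$.
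As $t$ ranges over $(c_\ell,c_{\ell+1}]$, all $\theta_g$ stay fixed, and hence so do $K$, $p$ and the left side of~\eqref{eq:safe}.
The safe targets in this interval are therefore those with $t\le\beta_\ell$, where $\beta_\ell$ is the left side of~\eqref{eq:safe} divided by $n-K$, or $\beta_\ell=\infty$ if $K\ge n$.
In the last interval $K=0$, so $\beta_L$ is finite.
The answer is the largest of $0$ and those numbers $\min\{\beta_\ell,c_{\ell+1}\}$ that exceed $c_\ell$.
\end{proof}

The next two lemmas show that safe targets are large.
The way the first one discards bundles containing a valuable piece is borrowed from \citet{AzizHeLuZh26}.

\begin{lemma}\label{lem:unit}
Let $v$ be any valuation and let $t>0$.
If some partition has $v(P_b)\ge nt$ for all $b$, then $t$ is safe for $\bar v$.
\end{lemma}
\begin{proof}
Let $s_g$ be the largest $s\in\{1,\dots,n\}$ with $v(g,1/s)\ge t$, and let $s_g=0$ if there is none.
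For $\bar v$ we have $\kappa_g(1)=s_g$, so $K=\sum_g s_g$.
Also $\rho_g(1)=1$ whenever $s_g=0$.
We may assume that $d=n-K\ge1$.

At most $s_g$ pieces of $g$ are worth at least $t$ under $v$.
Otherwise, one of them has size at most $1/(s_g+1)$, which contradicts the choice of $s_g$ because $s_g+1\le n$.
We can therefore select $d$ bundles in which every piece is worth less than $t$.

At most $K$ goods have $s_g\ge1$, and each contributes less than $t$ to a selected bundle.
So the goods with $s_g=0$ contribute at least $nt-Kt=dt$ to each selected bundle, and at least $d^2t$ to the selected bundles together.
By~\ref{f:pieces},
\[
\sum_{g\,:\,s_g=0}\phi^d(g,1)\ge dt .
\]
The left side is the same for $v$ and $\bar v$, which agree at $1$ and $\frac12$.
Since $p\le d$, inequality~\eqref{eq:safe} follows from~\ref{f:mono}.
\end{proof}

\begin{lemma}\label{lem:kway}
Let $v$ be a step valuation, $t>0$ and $k\ge3$.
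If some $k$-way partition has $v(P_b)\ge kt$ for all $b$, then $t$ is safe for $v$.
\end{lemma}
\begin{proof}
We claim that every good $g$ satisfies
\begin{equation}\label{eq:pergood}
\sum_{b=1}^n\min\{v(g,P_{b,g}),\,kt\}\ \le\ k\Bigl(\kappa_g(1)\,t+\phi^3\bigl(g,\rho_g(1)\bigr)\Bigr).
\end{equation}
Let $q$ be the number of pieces of size at least $\theta_g$, so that $q\le\kappa_g(1)$.
These pieces contribute at most $qkt$ to the left side.
There are at most $k$ other non-zero pieces, and each is worth less than $t$.
If $q<\kappa_g(1)$, the left side is thus at most $(q+1)kt\le\kappa_g(1)\,kt$.
If $q=\kappa_g(1)$, the other pieces have total size at most $\rho_g(1)$.
By~\ref{f:pieces} and~\ref{f:mono}, they then contribute at most $k\,\phi^k(g,\rho_g(1))\le k\,\phi^3(g,\rho_g(1))$.
This proves the claim.

Now sum~\eqref{eq:pergood} over all goods.
Each bundle contributes at least $kt$ to the left side, so $nt\le Kt+\sum_g\phi^3(g,\rho_g(1))$.
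If $K<n$, this implies~\eqref{eq:safe}, because $p\le3$.
\end{proof}

\section{Algorithms for Computing Approximate MMS Allocations}\label{sec:algorithm}

We now show that the bounds of Theorem~\ref{thm:upper} are attained for $k=n$ and for every $k\ge3$.

\begin{theorem}\label{thm:main}
Every instance with $n$ agents has a $\frac1n$-MMS allocation.
Such an allocation can be computed in polynomial time using $nm$ value queries.
\end{theorem}

\begin{theorem}\label{thm:kway}
For each agent $i$, let $k_i\ge3$ and let $(P^i_1,\dots,P^i_n)$ be a $k_i$-way partition.
Then there is an allocation with
\[
v_i(A_i)\ge\frac1{k_i}\min_b v_i(P^i_b)\qquad\text{for all } i\in N.
\]
For explicit step valuations, one can compute in polynomial time an allocation with $v_i(A_i)\ge\MMS_i^k/k$ for all $i\in N$ and all $k\ge3$.
\end{theorem}

Together with Theorem~\ref{thm:upper} and the remarks in Section~\ref{sec:prelim}, Theorem~\ref{thm:kway} gives a tight guarantee that is independent of $n$.

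\begin{corollary}
Let $3\le k\le n$.
Over instances with right-continuous valuations in which $v_i(g,\frac1{k+1})=0$ for all $i$ and $g$, the best MMS guarantee is exactly $\frac1k$.
\end{corollary}

The rest of the section is organized in three parts.
\begin{description}
\item[Section~\ref{ssec:homo}:] We meet any safe targets simultaneously, and deduce the existence statements.
\item[Section~\ref{ssec:hetero}:] We transfer the guarantees to heterogeneous goods.
\item[Section~\ref{ssec:comp}:] We prove the statements about running time and queries.
\end{description}

\subsection{Homogeneous Goods}\label{ssec:homo}

\subsubsection{The Algorithm}

Algorithm~\ref{alg:main} receives a step valuation and a safe target for each agent.
Agents with target $0$ need nothing.
We rescale the valuations of the others so that their targets equal $1$, which affects neither safety nor the amounts $\theta_{i,g}$ from Section~\ref{ssec:safe}.
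To \emph{serve} an agent is to give her a bundle worth at least $1$.

The algorithm maintains the set $R$ of agents still waiting and the \emph{stock} $y_g$ of each good.
For a set $S\subseteq M$ and an agent $j\in R$, define
\[
a_j(S)=\sum_{g\in S}v_j(g,y_g),\qquad
h_j(S)=\sum_{g\in S}v_j(g,y_g/2),\qquad
w_j(S)=a_j(S)+2h_j(S).
\]
Here $a_j(S)$ is her value for \emph{all of $S$} and $h_j(S)$ is her value for \emph{half of $S$}, both relative to the current stock.
Note that $h_j(S)\le a_j(S)$, so that $w_j(S)\le 3a_j(S)$.

A \emph{reduction} serves a set $Z$ of one or two agents from the stock, in such a way that $w_j(M)$ decreases by at most $3|Z|$ for every $j\in R\setminus Z$.

\begin{algorithm}[t]
\caption{Meeting Safe Targets}\label{alg:main}
\DontPrintSemicolon
\KwIn{A step valuation $v_i$ and a safe target $t_i$ for each agent $i\in N$.}
$R\leftarrow\{i\in N: t_i>0\}$; rescale $v_i$ so that $t_i=1$ for each $i\in R$.\;
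$y_g\leftarrow1$ for each $g\in M$; $A_i\leftarrow 0$ for each $i\in N$.\;
\BlankLine
\tcp{Phase 1: serve agents from a single good.}
\While{there are $i\in R$ and $g\in M$ with $\theta_{i,g}\le y_g$}{
  Choose $i^*\in R$ minimizing $\theta_{i^*,g}$.\;
  $A_{i^*,g}\leftarrow\theta_{i^*,g}$;\quad $y_g\leftarrow y_g-\theta_{i^*,g}$;\quad $R\leftarrow R\setminus\{i^*\}$.\;
}
\BlankLine
\tcp{Phase 2: serve agents from bags of small goods.}
\While{$|R|\ge3$}{
  Apply the reduction of Lemma~\ref{lem:reduction}, and update $A$, $y$ and $R$.\;
}
Serve the remaining agents as in Lemma~\ref{lem:end}.\;
\Return $(A_1,\dots,A_n)$\;
\end{algorithm}

\subsubsection{The Analysis}

Let $r=|R|$.
We call the current state \emph{sound} if every $j\in R$ satisfies
\begin{equation}\label{eq:sound}
v_j(g,y_g)<1\ \text{ for all } g\in M,
\qquad\text{and}\qquad
\sum_{g\in M}\phi_j^{\min\{3,r\}}(g,y_g)\ge r .
\end{equation}
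The second condition reads $a_j(M)\ge1$ for $r=1$, $a_j(M)+h_j(M)\ge4$ for $r=2$, and $w_j(M)\ge3r$ for $r\ge3$.

\paragraph{Phase 1: Large Goods}

\begin{lemma}\label{lem:phase1}
The state at the end of Phase~1 is sound.
\end{lemma}
\begin{proof}
Fix an agent $j$ who is still waiting at the end of the phase, and let $\theta_g,\kappa_g,\rho_g$ and $K$ refer to her.
The phase ends with $y_g<\theta_g$ for all $g$, which is the first condition in~\eqref{eq:sound}.
There were at most $n-r$ rounds.
By the choice of $i^*$, each round removed an amount at most $\theta_g$ from a single good $g$.

Hence each round lowered $\sum_g\kappa_g(y_g)$ by at most $1$.
This sum starts at $K$ and ends at $0$, so $K\le n-r<n$.
Inequality~\eqref{eq:safe} therefore holds, and $p=\min\{3,n-K\}\ge\min\{3,r\}$.

Define
\[
\psi_g(y)=\kappa_g(y)+\phi_j^p\bigl(g,\rho_g(y)\bigr).
\]
The second term lies in $[0,1)$ and is non-decreasing as long as $\kappa_g(y)$ is constant.
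Thus $\psi_g$ is non-decreasing.
Suppose that an amount $x\le\theta_g$ is removed from a stock $y$ of good $g$.
If $y\ge\theta_g$, then $\psi_g(y-x)\ge\psi_g(y-\theta_g)=\psi_g(y)-1$.
If $y<\theta_g$, then $\psi_g(y)<1$.
In both cases $\psi_g$ decreases by at most $1$.

By~\eqref{eq:safe}, the sum $\sum_g\psi_g(y_g)$ is initially at least $n$, so it is at least $r$ at the end of the phase.
At that point it equals $\sum_g\phi_j^p(g,y_g)$.
The second condition in~\eqref{eq:sound} follows from~\ref{f:mono}.
\end{proof}

\paragraph{Phase 2: Small Goods}

Call a set $U\subseteq M$ a \emph{block} if $a_j(U)<1$ for all $j\in R$.
In a sound state, every single good is a block.
To \emph{fill a bag} is to add goods to an empty set $B$, one at a time, until $a_j(B)\ge1$ for some $j\in R$.
The resulting bag is the disjoint union of two blocks: its last good, and the goods added before it.
In particular, $a_j(B)<2$ for all $j\in R$.

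The following lemma handles the hardest case of the reduction.

\begin{lemma}\label{lem:four}
Let $U$ be the union of four disjoint blocks $U_1,\dots,U_4$.
Suppose that three agents $j\in R$ each satisfy $w_j(U)>6$ and
\begin{equation}\label{eq:pairs}
h_j(U_e)+h_j(U_f)<1\qquad\text{for all } e\ne f .
\end{equation}
Then two of these agents can be served using only three of the blocks.
\end{lemma}
\begin{proof}
Consider one of the three agents, say $j$.
Put
\[
q_e=h_j(U_e),\qquad \delta_e=1-a_j(U_e)>0,\qquad Q=\sum_e q_e,\qquad \Delta=\sum_e\delta_e .
\]
While discussing this agent, number the blocks so that $q_1\ge q_2\ge q_3\ge q_4$.
Since $w_j(U)=4-\Delta+2Q>6$, we have $Q-1>\Delta/2$.
Call her \emph{balanced} if $Q-q_2\ge1$, and \emph{skewed} otherwise.

If she is balanced, then $Q-q_e\ge1$ for $e=2,3,4$.
So there are at least three blocks with the property that half of the \emph{other} three blocks serves her.

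Suppose that she is skewed.
Then $q_2>Q-1$, and~\eqref{eq:pairs} gives $q_3+q_4>Q-1$.
Hence
\begin{equation}\label{eq:skewed}
q_1\ge q_2>\Delta/2\qquad\text{and}\qquad q_3+q_4>\Delta/2 .
\end{equation}
Call $U_e$ a \emph{partner} of $U_f$ if $e\ne f$ and $\delta_e\le q_f$.
In that case, all of $U_e$ together with half of $U_f$ serves her.
We make two observations.
\begin{itemize}
\item Each of $U_1$ and $U_2$ has at least two partners.
Indeed, at most one index $e$ has $\delta_e>\Delta/2$, so this follows from~\eqref{eq:skewed}.
\item At least one of $U_3$ and $U_4$ has a partner.
Otherwise $\delta_1,\delta_2,\delta_4>q_3$ and $\delta_3>q_4$.
This gives $\Delta>3q_3+q_4\ge2(q_3+q_4)$, contrary to~\eqref{eq:skewed}.
\end{itemize}
So for a skewed agent, at least three blocks have a partner, and at least two blocks have two partners.

Among the three agents, two are balanced or two are skewed.
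If two are balanced, then some block can be omitted for both of them, and each takes half of the other three blocks.
If two are skewed, then since $3+2>4$, some block has a partner for the first agent and two partners for the second.
Each of them takes half of this block.
In addition, the first takes all of one of her partners, and the second takes all of a partner of hers that differs from it.
\end{proof}

\begin{lemma}\label{lem:reduction}
In every sound state with $r\ge3$, a reduction exists.
\end{lemma}
\begin{proof}
Every $j\in R$ has $a_j(M)\ge w_j(M)/3\ge3$.
We can therefore fill a bag $B_1$ and then, since $a_j(B_1)<2$, a second bag $B_2$ from the other goods.
Write them as unions of blocks, $B_1=U_1\cup U_2$ and $B_2=U_3\cup U_4$.
Let $U=B_1\cup B_2$ and
\[
Y=\{j\in R: w_j(U)>6\}.
\]
If we hand out only goods from a set $S$, then $w_j(M)$ decreases by at most $w_j(S)$.
We use the first of the following cases that applies.

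\medskip\noindent
\emph{Case 1: Some union $S$ of two of the blocks has $h_j(S)\ge1$ for some $j\in R$.}
If two agents have this property for $S$, give each of them half of $S$.
Every other agent $j$ loses at most $w_j(S)\le3a_j(S)<6$.
If only one agent has it, give her half of $S$ and \emph{keep the other half in stock}.
For every other agent $j$, the new value of $w_j(S)$ is at least the new value of $a_j(S)$, which is the old value of $h_j(S)$.
So she loses at most $a_j(S)+h_j(S)<2+1=3$.

\medskip\noindent
\emph{Case 2: For one of the two bags $B$, at most one agent has $w_j(B)>3$.}
If there is such an agent, then she has $a_j(B)>1$, and we give her all of $B$.
Otherwise we give $B$ to any agent with $a_j(B)\ge1$.
Every other agent loses at most $3$.

\medskip\noindent
From now on, \eqref{eq:pairs} holds for every $j\in R$, and each bag is worth more than $1$ to at least two agents.

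\medskip\noindent
\emph{Case 3: $|Y|\le1$.}
If $Y=\{j\}$, then one of the bags has $w_j(B)>3$, and we give it to $j$.
If $Y$ is empty, we give $B_1$ to any agent whom it serves.
In both situations, the other bag serves a different agent, and we give it to her.
The remaining agents are outside $Y$, so each loses at most $6$.

\medskip\noindent
\emph{Case 4: $|Y|=2$.}
Each $j\in Y$ has $2h_j(U)>6-a_j(U)>2$.
Give half of $U$ to each of them.
Again every remaining agent loses at most $6$.

\medskip\noindent
\emph{Case 5: $|Y|\ge3$.}
By Lemma~\ref{lem:four}, we can serve two agents from a union $T$ of three blocks.
Every $j\in R$ has $a_j(T)<3$.
Summing~\eqref{eq:pairs} over the three pairs of blocks in $T$ gives $2h_j(T)<3$.
So every remaining agent loses at most $w_j(T)<6$.
\end{proof}

\begin{lemma}\label{lem:end}
In every sound state with $r\le2$, all waiting agents can be served.
\end{lemma}
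\begin{proof}
A single agent takes the whole stock.
Suppose that two agents $i$ and $j$ remain.
If both value half of $M$ at least $1$, they split the stock equally.
Otherwise, say $h_i(M)<1$.
Soundness then gives $a_i(M)>3$ and $a_j(M)\ge2$.
Fill a bag $B$.
If $a_j(B)\ge1$, give $B$ to $j$; the rest is worth more than $3-2=1$ to $i$.
If $a_j(B)<1$, then $B$ serves $i$, and the rest is worth more than $2-1=1$ to $j$.
\end{proof}

\begin{theorem}\label{thm:safe}
Given step valuations and safe targets $t_1,\dots,t_n$, Algorithm~\ref{alg:main} returns an allocation with $v_i(A_i)\ge t_i$ for all $i\in N$.
\end{theorem}
\begin{proof}
Phase~2 starts in a sound state by Lemma~\ref{lem:phase1}.
Suppose that a reduction is applied in a sound state with $r\ge3$ and leaves $r'$ agents.
Each of them then has $w_j(M)\ge3r'$, that is, $\sum_g\phi_j^3(g,y_g)\ge r'$.
Stocks only decrease, so by~\ref{f:mono} the new state is sound.
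Hence Lemma~\ref{lem:reduction} applies until at most two agents remain, and Lemma~\ref{lem:end} serves them.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorems~\ref{thm:main} and~\ref{thm:kway}]
For Theorem~\ref{thm:main}, let $t_i$ be the largest safe target for $\bar v_i$, which exists by Lemma~\ref{lem:largest}.
By Lemma~\ref{lem:unit}, every positive $t<\MMS_i/n$ is safe for $\bar v_i$, so $t_i\ge\MMS_i/n$.
Applying Theorem~\ref{thm:safe} to $\bar v_1,\dots,\bar v_n$ gives an allocation with $v_i(A_i)\ge\bar v_i(A_i)\ge\MMS_i/n$.

For Theorem~\ref{thm:kway}, freeze $v_i$ at the sizes $X_g=\{0,P^i_{1,g},\dots,P^i_{n,g}\}$.
The frozen valuation $\hat v_i$ agrees with $v_i$ on the bundles $P^i_b$.
By Lemma~\ref{lem:kway}, the target $\frac1{k_i}\min_b v_i(P^i_b)$ is safe for $\hat v_i$.
Apply Theorem~\ref{thm:safe} and use $v_i\ge\hat v_i$.
\end{proof}

\subsection{Heterogeneous Goods}\label{ssec:hetero}

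Suppose now that each good $g$ is a cake, and that agent $i$ measures its parts by a non-atomic probability measure $\mu_{i,g}$.
Her value for receiving the part $C_g$ of each cake $g$ is
\[
\sum_{g\in M}v_i\bigl(g,\mu_{i,g}(C_g)\bigr).
\]
Partitions and shares are defined as before.
Following \citet{BeiLiLuWa21}, we solve a homogeneous copy of the instance and treat the resulting amounts as entitlements.

We need the existence of \emph{weighted proportional} divisions~\citep{CsehFl20}: for any non-negative weights $x_1,\dots,x_n$ summing to $1$, a cake can be divided so that each agent $i$ receives a part of measure at least $x_i$ according to her own measure.
If the weights are rational with common denominator $D$, then $O(n\log D)$ Robertson--Webb queries (evaluating or cutting an interval) suffice.

\begin{theorem}\label{thm:hetero}
The existence statements of Theorems~\ref{thm:main} and~\ref{thm:kway} hold for heterogeneous goods.
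\end{theorem}
\begin{proof}
Consider the homogeneous instance with the same functions $v_i(g,\cdot)$.
If agent $i$ replaces each piece in a partition of the cakes by its $\mu_{i,g}$-measure, she obtains a homogeneous partition with the same bundle values and no more non-zero pieces.
In particular, her share in the homogeneous instance is at least her share in the given one.

Take the allocation $A$ promised for the homogeneous instance, and give any leftovers to agent~1.
Divide each cake $g$ in a weighted proportional way with weights $A_{1,g},\dots,A_{n,g}$.
Agent $i$ receives measure at least $A_{i,g}$ of cake $g$.
As $v_i(g,\cdot)$ is non-decreasing, her total value is at least $v_i(A_i)$.
\end{proof}

\subsection{Computation}\label{ssec:comp}

On explicit step valuations, Algorithm~\ref{alg:main} runs in polynomial time.
Every round serves an agent, so there are at most $n$ rounds.
A round of Phase~2 fills at most two bags and then examines a constant number of sets for each agent.
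The stock of a good is obtained from $1$ by at most $n$ operations, each of which subtracts a jump point, halves the stock or empties it.
All numbers therefore have polynomial length.

For Theorem~\ref{thm:main}, the $nm$ queries $v_i(g,1/s)$, $1\le s\le n$, determine all $\bar v_i$ explicitly.
Lemma~\ref{lem:largest} then computes the targets, and Algorithm~\ref{alg:main} computes the allocation.
No maximin share is ever computed.
Every amount in the output is a multiple of $1/(2^n n!)$.
With heterogeneous goods, the $\frac1n$ guarantee thus needs only $O(mn^2\log n)$ additional Robertson--Webb queries.

For the second statement of Theorem~\ref{thm:kway}, we run the algorithm on the given step valuations with their largest safe targets.
Each $\MMS_i^k$ is attained, so by Lemma~\ref{lem:kway} the target of agent $i$ is at least $\MMS_i^k/k$ for every $k\ge3$.
This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:kway}.

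\section{Conclusion and Future Work}

We have shown that the optimal MMS guarantee for $n$ agents with non-linear valuations over divisible goods is exactly $\frac1n$, and that it can be achieved in polynomial time.
When maximin partitions cut each good into at most $k$ pieces, the optimal guarantee is exactly $\frac1k$ for all $3\le k\le n$.

We have not determined the guarantee for $k=2$ and $n\ge3$, where our results place it between $\frac13$ and $\frac12$.
The obvious strengthening of our invariant fails in this case.
Take five agents and seven goods, where a whole good is worth $0.99$, any smaller amount of at least one half is worth $0.49$, and less than that is worthless.
Then $a_j(M)+h_j(M)\ge2r$, but each agent needs $1.5$ units to reach value $1$, so not all five can be served.
It would also be interesting to know whether a constant guarantee is possible for all non-decreasing valuations when the share is defined with more than $n$ bundles, and what can be guaranteed when values are only subadditive across goods.

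\end{document}
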